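# Propriety of Jeffreys' prior in latent variable models for categorical data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeffreys' prior, computed from the exact marginal likelihood, is shown to be proper in a broad class of models where a categorical response arises by thresholding latent variables. The class includes binomial and ordinal mixed models with arbitrary nested or crossed random effects, item response models, and multinomial probit and mixed logit models. No condition on the data or the covariates is needed, and the normalizing constant has a bound that is free of the covariate values. Each latent variable is only required to have a bounded unimodal density and a finite logarithmic moment of order greater than one. Two cumulative link models show that unimodality cannot be dropped, and that order one is not enough. Furthermore, penalization of the likelihood of a cumulative link mixed model by Jeffreys' prior is shown to give finite estimates and nonsingular variance components, provided that no intermediate category is empty.

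## 1 Introduction

The likelihood of a mixed model for categorical responses need not vanish at the boundary of the parameter space. As a result, maximum likelihood estimates can be infinite or degenerate, and the usual noninformative priors can give improper posteriors (Natarajan and McCulloch, 1995). The latter failure is easy to miss, because a Markov chain sampler may show no sign of it (Hobert and Casella, 1996).

**Example 1.1:** Consider $m$ independent pairs of binary responses. Given a standard normal variable $u_r$, the two responses in the $r$th pair are independent with log-odds $\beta+\sigma u_r$.

Suppose that $m=10$, with two successes in seven pairs and two failures in the other three. The likelihood is less than $0.7^7\,0.3^3$ everywhere, and tends to that value as $\sigma\to\infty$ with $\beta/\sigma=\Phi^{-1}(0.7)$. Hence, there is no maximum likelihood estimate. The likelihood is also bounded away from zero on the far part of a cone around that ray, so the flat prior on $(\beta,\sigma)$ gives an improper posterior. The prior $d\beta\,d\sigma/\sigma$ does so for any data, because the likelihood has a positive limit as $\sigma\to0$.

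A natural alternative is the prior of Jeffreys (1946), with density $|F|^{1/2}$, where $F$ is the Fisher information. The entries of $F$ involve ratios of intractable integrals. One may try to bound $F$ by the information that would be available if $u_1,\ldots,u_m$ were observed. However, as $\sigma\to\infty$ with $\beta/\sigma$ fixed, the square root of the determinant of that bound is asymptotic to
$$
\frac{2m\pi}{\sqrt3}\,\frac{\phi(\beta/\sigma)}{\sigma^{2}},
$$
where $\phi$ is the standard normal density. This has infinite integral, so the bound is inconclusive even in this simple model. $\square$

For binomial regression without random effects, Jeffreys' prior is well understood. Ibrahim and Laud (1991) and Chen et al. (2008) study its propriety and moments, and Dowty (2014) bounds its normalizing constant in logistic regression. Kosmidis and Firth (2021) prove that its use as a penalty gives finite estimates. Those results rest on the form $X^TWX$ of the information, with $W$ diagonal and each weight depending on a single linear predictor. That form is lost once random effects are integrated out.

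For mixed models, work has turned to substitutes. Natarajan and Kass (2000) show that applying Jeffreys' rule to the distribution of the random effects alone gives an improper posterior, and they propose an approximate Jeffreys prior. Rao and Roy (2023) construct another approximation. They also give conditions for posterior propriety under a flat prior on the fixed effects, following Chen et al. (2002). Such conditions involve the observed responses and fail when the data are separated. For estimation, Chung et al. (2013) penalize the variance components. Sterzinger and Kosmidis (2023) combine Jeffreys' prior for the model without random effects with a separate penalty on the variance components. Whether Jeffreys' prior for the mixed model itself is proper appears to have remained open.

That question is answered here in the affirmative, for a class of models much wider than mixed regression. The proof does not evaluate the information. Each latent density is written as a mixture of uniform densities, and the minors that make up $|F|$ are expanded over that mixture. Every term is then the Jacobian of a map with bounded range and a bounded number of regular preimages, and so it can be integrated.

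The conditions on the latent densities are examined through two counterexamples. In one of those, the latent density is smooth and within a factor of three of the normal, and Jeffreys' prior is nevertheless improper. Finally, the finiteness theorem of Kosmidis and Firth (2021) is extended to ordinal responses and to random effects.

## 2 Threshold models

### 2.1 Cumulative link mixed models

Let $Y_1,\ldots,Y_n$ take values in the ordered categories $1,\ldots,k$. Suppose that they are independent given a vector $u$ of independent standard normal variables, with
$$
P(Y_i\le s\mid u)=G(\alpha_s-\eta_i),\qquad \eta_i=x_i^T\beta+z_i^TL(\psi)u\qquad(s=1,\ldots,k-1). \tag{1}
$$
Here $G$ is a distribution function with density $g$, and $\alpha_1<\cdots<\alpha_{k-1}$ are cutpoints (McCullagh, 1980). The matrix $L(\psi)$ is block diagonal. Each block is a copy of one of the lower triangular matrices $L_1,\ldots,L_R$, which have positive diagonals and whose free entries form $\psi$.

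The matrices $L_rL_r^T$ are the variance components, and $\theta=(\alpha,\beta,\psi)$ is the parameter. Both nested and crossed designs are allowed. Binomial responses are obtained by taking $k=2$ and repeating rows of covariates.

Equivalently, $Y_i=s$ if $\alpha_{s-1}<\eta_i+\epsilon_i\le\alpha_s$, where $\alpha_0=-\infty$, $\alpha_k=\infty$, and the $\epsilon_i$ are independent with density $g$. So, the response is determined by polynomial inequalities in the parameters and in $(u,\epsilon)$.

### 2.2 A general class

A set is *semialgebraic* if it is a finite Boolean combination of sets given by polynomial inequalities. A set or function is called *definable* if it is definable in the structure $\mathbb R_{\mathrm{an,exp}}$. Definable sets include the semialgebraic ones. Definable functions include all those built by finitely many arithmetic operations, roots, exponentials, logarithms and case distinctions by inequalities.

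Let $\Theta\subset\mathbb R^d$ be open and definable, let $\mathcal Y$ be a finite set, and let $x$ collect all covariate values. A *threshold model* for the whole response $Y\in\mathcal Y$ has
$$
Y=T\{\gamma(x,\theta),\xi\}\qquad(\theta\in\Theta), \tag{2}
$$
where

1. $\gamma$ is a vector-valued definable function of $(x,\theta)$;
2. $\{(c,\xi):T(c,\xi)=y\}$ is semialgebraic for every $y\in\mathcal Y$;
3. $\xi=(\xi_1,\ldots,\xi_N)$ has independent components, with densities $g_1,\ldots,g_N$ that do not depend on $\theta$.

Model (1) is a threshold model with $\xi=(u,\epsilon)$ and $\mathcal Y=\{1,\ldots,k\}^n$.

Write $p_y(\theta)=P(Y=y)$. The Fisher information and the total mass of Jeffreys' prior are
$$
F(\theta)=\sum_{y:\,p_y(\theta)>0}\frac{\nabla p_y(\theta)\nabla p_y(\theta)^T}{p_y(\theta)},\qquad J=\int_\Theta|F(\theta)|^{1/2}\,d\theta .
$$
No smoothness is assumed; the proof of Theorem 4.1 shows that the partial derivatives exist almost everywhere. The value of $J$ is unchanged by smooth reparameterization. It is zero if $F$ is singular almost everywhere, in which case there is no Jeffreys prior to discuss.

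## 3 Preliminaries

### 3.1 Layers of a unimodal density

A density $g$ is *unimodal* if it is nondecreasing up to some point and nonincreasing afterwards. For $\lambda>0$, the layer $\{t:g(t)>\lambda\}$ is then an interval, of length $\ell(\lambda)\le1/\lambda$. Define
$$
\kappa(g)=\int_0^\infty\{\ell(\lambda)/\lambda\}^{1/2}\,d\lambda .
$$

**Lemma 3.1:** *Let $g$ be bounded and unimodal, and suppose that $\int\{\log(1+|t|)\}^{1+\delta}g(t)\,dt<\infty$ for some $\delta>0$. Then $\kappa(g)<\infty$.*

*Proof.* Let $\bar g=\sup g$, so that $\ell(\lambda)=0$ for $\lambda\ge\bar g$. Where $\ell(\lambda)\le\lambda^{-1/2}$, the integrand is at most $\lambda^{-3/4}$, which is integrable on $(0,\bar g)$. Let $B$ be the rest of $(0,\bar g)$, and put $\omega(\lambda)=\{1+\log(\bar g/\lambda)\}^{1+\delta}$. The Cauchy–Schwarz inequality gives
$$
\left\{\int_B(\ell/\lambda)^{1/2}d\lambda\right\}^2\le\int_0^{\bar g}\frac{d\lambda}{\lambda\omega}\ \int_B\ell\,\omega\,d\lambda=\frac1\delta\int_B\ell\,\omega\,d\lambda .
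$$
Put $\rho(t)=\{1+\log(1+t)\}^{1+\delta}$. On $B$ it holds that $1/\lambda<\ell^2$, and so $\omega\le C\rho(\ell/4)$ for a constant $C$. At least half of any interval of length $\ell$ lies in $\{|t|\ge\ell/4\}$. Hence,
$$
\int_B\ell\,\omega\,d\lambda\le 2C\int_0^{\bar g}\int_{\{g>\lambda\}}\rho(|t|)\,dt\,d\lambda=2C\int\rho(|t|)g(t)\,dt<\infty .\qquad\square
$$

The lemma applies to the normal, logistic, extreme value, Cauchy, Student and uniform densities.

### 3.2 Definable sets

The structure $\mathbb R_{\mathrm{an,exp}}$ is o-minimal (van den Dries and Miller, 1994). Definability is preserved by Boolean operations, projection, closure, composition and partial differentiation, and definable sets are Borel. The following three facts are used. The first two hold in any o-minimal expansion of the real field (van den Dries, 1998, Chapters 3, 4 and 7).

**(D1)** If $S\subset\mathbb R^a\times\mathbb R^b$ is definable, then the number of connected components of the section $S_t=\{v:(t,v)\in S\}$ is bounded uniformly in $t$.

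**(D2)** A definable set has Lebesgue measure zero if and only if it has empty interior, and in that case its closure has measure zero too. The boundary of a definable set has measure zero. A definable function on an open set is continuously differentiable outside a closed definable set of measure zero.

**(D3)** If $S$ is semialgebraic and its sections have finite volume, then $t\mapsto\operatorname{vol}(S_t)$ is definable. This follows from Comte et al. (2000), who show that it is a polynomial in globally subanalytic functions and their logarithms.

## 4 Propriety of Jeffreys' prior

### 4.1 The main result

**Theorem 4.1:** *Consider a threshold model (2) in which $g_1,\ldots,g_N$ are bounded and unimodal. There is a finite constant $M$, depending only on $\Theta$, $\gamma$ and $T$, such that for all covariate values*
$$
J\le 2^dM\binom{|\mathcal Y|}{d}\prod_{j=1}^N\kappa(g_j)^d . \tag{3}
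$$
*In particular, $J$ is finite if $E\{\log(1+|\xi_j|)\}^{1+\delta}<\infty$ for some $\delta>0$ and every $j$.*

*Proof.* The last statement follows from (3) and Lemma 3.1. To prove (3), fix $x$ and let
$$
C_y(\theta)=\{\xi:T\{\gamma(x,\theta),\xi\}=y\}.
$$

*Step 1: decomposition into layers.* Let $\Lambda=\prod_j(0,\sup g_j)$. For $\lambda\in\Lambda$, define
$$
K_\lambda=\prod_{j=1}^N\{t:g_j(t)>\lambda_j\},\qquad w(\lambda)=\prod_{j=1}^N\lambda_j,\qquad v_y(\theta,\lambda)=\operatorname{vol}\{C_y(\theta)\cap K_\lambda\}.
$$
The set $K_\lambda$ is a bounded box, whose volume is denoted by $|K_\lambda|$. The joint density of $\xi$ equals $\int_\Lambda 1(\xi\in K_\lambda)\,d\lambda$, and it is at least $w(\lambda)$ on $K_\lambda$. Therefore $\int_\Lambda|K_\lambda|\,d\lambda=1$, and
$$
p_y(\theta)=\int_\Lambda v_y(\theta,\lambda)\,d\lambda, \tag{4}
$$
$$
p_y(\theta)\ge w(\lambda)\,v_y(\theta,\lambda),\qquad 0\le v_y(\theta,\lambda)\le|K_\lambda|. \tag{5}
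$$

By (D3), the volume of the intersection of $\{\xi:T(c,\xi)=y\}$ with a box is a definable function $V_y(c,e)$ of $c$ and of the vector $e$ of endpoints of the box. Hence,
$$
v_y(\theta,\lambda)=V_y\{\gamma(x,\theta),e(\lambda)\},
$$
where $e(\lambda)$ holds the endpoints of $K_\lambda$. The components of $e(\lambda)$ are monotone, and so measurable. They need not be definable. What matters is that all functions $v_y(\cdot,\lambda)$ belong to a single definable family, indexed by $(x,e)$, which does not depend on $g_1,\ldots,g_N$.

*Step 2: differentiation under the integral sign.* Let $B\subset\Theta\times\mathbb R^N$ be the union over $y$ of the boundaries of the sets $\{(\theta,\xi):\xi\in C_y(\theta)\}$. By (D2), $B$ has measure zero. The set of $\theta$ for which $B_\theta$ has an interior point is definable, and has measure zero by Fubini's theorem. Remove its closure from $\Theta$, and call the remaining open set $\Theta_0$. By (D2), $\Theta\setminus\Theta_0$ has measure zero, and so has $B_\theta$ for each $\theta\in\Theta_0$.

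If $\theta\in\Theta_0$ and $\xi\notin B_\theta$, then $1\{\xi\in C_y(\theta')\}$ is constant for $\theta'$ near $\theta$. Dominated convergence shows that every $v_y(\cdot,\lambda)$ is continuous on $\Theta_0$.

Let $\partial_tv_y$ be the partial derivative with respect to $\theta_t$, set to zero where it does not exist. Take a closed segment $I\subset\Theta_0$ parallel to the $t$th axis. On $I$, the function $v_y(\cdot,\lambda)$ is continuous, and by (D2) it is continuously differentiable except at finitely many points. By (D1), applied to the sets where its derivative is positive or negative, it is monotone on each of at most $M_0$ intervals that cover $I$. The number $M_0$ does not depend on $\lambda$. So, the function is absolutely continuous on $I$, and
$$
\int_\Lambda\int_I|\partial_tv_y|\,d\theta_t\,d\lambda\le M_0\int_\Lambda|K_\lambda|\,d\lambda=M_0 .
$$
Fubini's theorem and (4) now show that $p_y$ is an indefinite integral of $\int_\Lambda\partial_tv_y\,d\lambda$ along $I$. This holds for all such segments and every $t$. Hence, for almost every $\theta\in\Theta$,
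$$
\nabla p_y(\theta)=\int_\Lambda\nabla v_y(\theta,\lambda)\,d\lambda, \tag{6}
$$
and the integral converges absolutely.

*Step 3: expansion of the determinant.* For $S=\{y_1,\ldots,y_d\}\subset\mathcal Y$, define
$$
D_S(\theta)=\frac{|\det\{\nabla p_{y_1}(\theta),\ldots,\nabla p_{y_d}(\theta)\}|}{\prod_{i=1}^dp_{y_i}(\theta)^{1/2}}
$$
on the set $\Theta_S$ where the denominator is positive, and put $D_S=0$ elsewhere. The Cauchy–Binet formula gives
$$
|F|^{1/2}=\Big(\sum_SD_S^2\Big)^{1/2}\le\sum_SD_S. \tag{7}
$$
Substitute (6) in each column of the determinant, using a separate variable $\lambda^{(i)}\in\Lambda$ for the $i$th column. Multilinearity and Tonelli's theorem give
$$
\int_\Theta D_S\,d\theta\le\int_{\Lambda^d}A(\lambda^{(1)},\ldots,\lambda^{(d)})\,d\lambda^{(1)}\cdots d\lambda^{(d)}, \tag{8}
$$
where, with $v_i(\theta)=v_{y_i}(\theta,\lambda^{(i)})$,
$$
A=\int_{\Theta_S}\frac{|\det(\nabla v_1,\ldots,\nabla v_d)|}{\prod_ip_{y_i}^{1/2}}\,d\theta .
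$$

*Step 4: counting preimages.* Fix $\lambda^{(1)},\ldots,\lambda^{(d)}$. Let $\Omega$ be the open set of points near which $v_1,\ldots,v_d$ are all positive and continuously differentiable. By (D2), at almost every point outside $\Omega$ some $v_i$ is zero. That point is then a minimum of $v_i$, so $\nabla v_i=0$ there. Hence, only $\Omega$ contributes to $A$.

On $\Omega$, define $H=(v_1^{1/2},\ldots,v_d^{1/2})$. The first inequality in (5) gives
$$
A\le 2^d\prod_{i=1}^dw(\lambda^{(i)})^{-1/2}\int_\Omega|\det\nabla H|\,d\theta .
$$
By the area formula (Evans and Gariepy, 1992, §3.3), the last integral equals $\int_{\mathbb R^d}\nu(z)\,dz$. Here $\nu(z)$ is the number of $\theta\in\Omega$ with $H(\theta)=z$ and $\det\nabla H(\theta)\ne0$. By the inverse function theorem, each such $\theta$ is an isolated point of
$$
\big\{\theta\in\Theta:\ V_{y_i}\{\gamma(x,\theta),e^{(i)}\}=z_i^2\quad(i=1,\ldots,d)\big\},\qquad e^{(i)}=e(\lambda^{(i)}).
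$$
These sets form a definable family indexed by $(x,e^{(1)},\ldots,e^{(d)},z)$, and there are finitely many choices of $S$. So (D1) gives $\nu(z)\le M$, with $M$ depending only on $\Theta$, $\gamma$ and $T$. By (5), $\nu$ vanishes outside the box $\prod_i[0,|K_{\lambda^{(i)}}|^{1/2}]$. Therefore,
$$
A\le2^dM\prod_{i=1}^d\left\{\frac{|K_{\lambda^{(i)}}|}{w(\lambda^{(i)})}\right\}^{1/2}.
$$
Finally, $\int_\Lambda\{|K_\lambda|/w(\lambda)\}^{1/2}d\lambda=\prod_j\kappa(g_j)$. Substitution in (8) and summation over $S$ in (7) give (3). $\square$

**Corollary 4.2:** *In model (1), let $G$ correspond to the logit, probit, complementary log-log, log-log or cauchit link, and suppose that $|F|$ is not identically zero. Then Jeffreys' prior for $(\alpha,\beta,\psi)$ is proper, and the posterior is proper for every value of the responses. For given dimensions and block structure, $J$ is bounded uniformly in the covariates $x_i$ and $z_i$.*

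*Proof.* All latent densities satisfy the conditions of Lemma 3.1, so Theorem 4.1 applies. The matrix $F$ is continuous, so $J>0$. The likelihood takes values in $(0,1]$, and hence its integral against the prior lies in $(0,J]$. $\square$

### 4.2 Remarks on the results

**Remark 1. On the models that are covered:** Each of the following has the form (2) and satisfies the conditions of Theorem 4.1.

- Two-parameter logistic, normal ogive and graded response models, with any number of normal latent traits. A guessing parameter is accommodated by an additional uniform latent variable for each response.
- Multivariate probit models. The Cholesky factor of the correlation matrix is a component of $\gamma$, so exponential spatial correlation functions are allowed.
- Multinomial probit models, and mixed logit models with normal coefficients. The response identifies the largest of several utilities.
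- Dynamic binary and ordinal panel models, in which earlier responses enter later predictors.
- Versions of (1) with constraints on the cutpoints, with log-linear scale effects, or with a definable nonlinear predictor in place of $x_i^T\beta$.

The random effects themselves need not be independent or unimodal. For example, a finite mixture of multivariate normal distributions with unknown weights, means and covariances is a semialgebraic function of its parameters and of independent normal and uniform variables.

**Remark 2. On the method of proof:** Inequality (7) is the device used for models without random effects by Ibrahim and Laud (1991) and Dowty (2014). There, each minor factorizes after a linear change of variables. Bounding volumes by counting preimages is standard for definable maps (Yomdin and Comte, 2004). That argument cannot be applied directly here, because the $p_y$ need not be definable.

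Steps 1 and 3 bridge the gap. The determinant is linear in each column, so only $d$ layers have to be handled at a time. The lower bound in (5) then absorbs the factors $p_y^{-1/2}$. Conditioning on the random effects, which is the more familiar decomposition, gives no such bound. In Example 1.1, a discordant pair has conditional probability $1/2$ when $\beta+\sigma u_r=0$, while its marginal probability is $O(1/\sigma)$.

**Remark 3. On the normalizing constant:** When $0<J<\infty$, the marginal probabilities $J^{-1}\int p_y|F|^{1/2}d\theta$ form a distribution on $\mathcal Y$. Hence, Bayes factors based on Jeffreys' prior involve no arbitrary constants. The term $\log J$ in the stochastic complexity criterion of Rissanen (1996) is also finite, without truncation of the parameter space. Bound (3) serves to establish finiteness and uniformity, and is too crude to approximate $J$.

## 5 Two models with an improper Jeffreys prior

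For $n$ independent binary responses with $d$ regression parameters, (7) gives $J\le\binom nd\pi^d$ for any continuous latent density. One might therefore expect the conditions on $g_1,\ldots,g_N$ to be artefacts of the proof. The next result shows otherwise, using a single ordinal response and no random effects.

**Theorem 5.1:** *(i) There is an infinitely differentiable density $g$ with $\phi/3\le g\le3\phi$, for which the cumulative link model with equidistant cutpoints $t$, $t+w$, $t+2w$ $(t\in\mathbb R,\ w>0)$ has $J=\infty$.*

*(ii) There is a bounded unimodal density $g$ with $\int\log(1+|t|)g(t)\,dt<\infty$, for which the cumulative link model with cutpoints $\theta$ and $2\theta$ $(\theta>0)$ has $J=\infty$.*

*Proof.* (i) Let $\chi$ be a smooth function with values in $[0,1]$, which is supported in $(0,4)$ and equals one on $[1,3]$. For positive multiples $n_0,n_1,\ldots$ of $2\pi$, to be chosen later, put
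$$
h(t)=\sum_{j\ge0}\chi(t-4j)\cos(n_jt),\qquad \frac1g=c\left(\frac2\phi+h\right),
$$
where $c$ is the normalizing constant. Since $|h|\le1\le1/\phi$, it holds that $1/3\le c\le1$ and $\phi/3\le g\le3\phi$.

The probabilities of the two middle categories are $p_2=G(t+w)-G(t)$ and $p_3=G(t+2w)-G(t+w)$. Both are at most $2w$. Writing $g_{[i]}=g(t+iw)$, direct differentiation gives
$$
\frac{\partial(p_2,p_3)}{\partial(t,w)}=g_{[0]}g_{[1]}g_{[2]}\left(\frac1{g_{[0]}}-\frac2{g_{[1]}}+\frac1{g_{[2]}}\right).
$$

Consider the rectangle $4j+1<t<4j+2$, $0<w<1/2$. There, $c\,g_{[0]}g_{[1]}g_{[2]}\ge b_j$, and the second difference of $2/\phi$ is at most $B_jw^2$ in absolute value. The positive constants $b_j$ and $B_j$ do not depend on $h$. The second difference of $h$ equals $-4\sin^2(n_jw/2)\cos\{n_j(t+w)\}$.

By the equality in (7), $|F|^{1/2}\ge D_{\{2,3\}}$. So the rectangle contributes to $J$ at least
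$$
\frac{b_j}2\left\{\frac8\pi\int_0^{1/2}\frac{\sin^2(n_jw/2)}{w}\,dw-\frac{B_j}8\right\}.
$$
This diverges as $n_j\to\infty$. Choose each $n_j$ so that it exceeds one. The rectangles are disjoint, and hence $J=\infty$.

(ii) Let $g$ be the mixture of the uniform densities on $(0,9^j)$, with weights $\mu_j$ proportional to $\{j\log(j+1)\}^{-2}$ $(j=1,2,\ldots)$. It is bounded and unimodal. Its logarithmic moment is finite because $\sum_j j\mu_j<\infty$.

The middle category has probability $p_2(\theta)=G(2\theta)-G(\theta)$. As the weights are decreasing,
$$
p_2(9^j/2)\ge\frac{\mu_j}2,\qquad p_2(9^j)=\sum_{i>j}\mu_i9^{j-i}\le\frac{\mu_j}8 .
$$
Hence, $p_2^{1/2}$ changes by at least $(\mu_j/8)^{1/2}$ over each of the disjoint intervals $[9^j/2,9^j]$. Since $F^{1/2}\ge2\,|dp_2^{1/2}/d\theta|$, it follows that $J\ge2\sum_j(\mu_j/8)^{1/2}=\infty$. $\square$

Both models are threshold models. The density in part (i) satisfies every condition of Theorem 4.1 except unimodality. Part (ii) shows that $\delta>0$ cannot be replaced by $\delta=0$.

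## 6 Finiteness of penalized likelihood estimates

For model (1) and observed responses $y$, consider the penalized log-likelihood
$$
l^*(\theta)=\log p_y(\theta)+a\log|F(\theta)|\qquad(a>0), \tag{9}
$$
where $F$ is the information about $\theta=(\alpha,\beta,\psi)$. The value $a=1/2$ corresponds to Jeffreys' prior. In logistic regression without random effects, it gives the reduced-bias estimator of Firth (1993).

An integrable density need not have a mode, so a separate argument is needed. Suppose that $g$ is positive and continuously differentiable, that $g$ and $g'$ are bounded, and that
$$
\int(1+t^2)\frac{g'(t)^2}{g(t)}\,dt<\infty. \tag{10}
$$
All five links in Corollary 4.2 satisfy these conditions.

**Theorem 6.1:** *Suppose that $g$ is as above and that $|F|$ is not identically zero. If $k>2$, suppose also that $a<1$ and that each of the categories $2,\ldots,k-1$ is observed at least once. Then (9) attains its maximum. In particular, the estimates are finite, the estimated cutpoints are distinct, the estimated variance components are positive definite, and $F$ is invertible at the estimates.*

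*Proof.* Let $\Delta_s=\alpha_s-\alpha_{s-1}$ $(s=2,\ldots,k-1)$, and use $(\alpha_1,\Delta,\beta,\psi)$ as the coordinates of $\theta$. This linear change leaves $|F|$ unaltered. Let $\bar\Theta$ be the parameter space enlarged to allow zeros on the diagonals of $L_1,\ldots,L_R$. The functions $p_y$ and $F$ are continuous on $\bar\Theta$, and $p_y>0$. Below, $C$ denotes constants that do not depend on $\theta$.

*Step 1: the information given the random effects.* Take a direction $\dot\theta$, and denote the derivatives along it by dots. Put $t_{is}=\alpha_s-\eta_i$ and $\pi_{is}=G(t_{is})-G(t_{i,s-1})$. Since $p_y=E\,P(Y=y\mid u)$, the Cauchy–Schwarz inequality and conditional independence give
$$
\dot\theta^TF\dot\theta\le E\sum_{i=1}^n\sum_{s=1}^k\frac{\{g(t_{is})\dot t_{is}-g(t_{i,s-1})\dot t_{i,s-1}\}^2}{\pi_{is}}, \tag{11}
$$
where the terms at infinite cutpoints are zero.

For $f(t)=g(t)$ or $f(t)=tg(t)$, condition (10) makes $I_f=\int f'^2/g$ finite. Then $f'$ is integrable, so $f$ has limits at $\pm\infty$, and these are zero because $g$ is integrable. Applying the Cauchy–Schwarz inequality on each interval gives
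$$
\sum_{s=1}^k\frac{\{f(t_{is})-f(t_{i,s-1})\}^2}{\pi_{is}}\le I_f. \tag{12}
$$

*Step 2: the radial direction.* Each $t_{is}$ is linear in $\theta$, so $\dot\theta=\theta$ gives $\dot t_{is}=t_{is}$. Then (11) and (12), with $f(t)=tg(t)$, show that
$$
\theta^TF(\theta)\,\theta\le C. \tag{13}
$$

*Step 3: other directions.* For $1<s<k$, the expression in braces in (11) equals
$$
\{g(t_{is})-g(t_{i,s-1})\}\dot t_{is}+g(t_{i,s-1})\dot\Delta_s .
$$
For $s=1$ and $s=k$ it is the increment of $g$ multiplied by $\dot t_{i1}$ or $\dot t_{i,k-1}$, respectively. The increments of $g$ are controlled by (12), together with $E\max_s\dot t_{is}^2\le C\|\dot\theta\|^2$.

For the remaining term, the minimum of $g$ over $[t_{i,s-1},t_{is}]$ is at most $\pi_{is}/\Delta_s$, and the integral of $|g'|$ over that interval is at most $(I_g\pi_{is})^{1/2}$. Also, $\pi_{is}\le\Delta_s\sup g$. Hence,
$$
\frac{g(t_{i,s-1})^2}{\pi_{is}}\le\frac{2\sup g}{\Delta_s}+2I_g .
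$$
It follows that $\dot\theta^TF\dot\theta\le C\,\dot\theta^TW\dot\theta$, where $W$ is diagonal, with entry $1+1/\Delta_s$ for $\Delta_s$ and entry one for every other coordinate.

So, all eigenvalues of $W^{-1/2}FW^{-1/2}$ are at most $C$. By (13), the smallest is at most $C/\theta^TW\theta\le C/\|\theta\|^2$. Therefore,
$$
|F(\theta)|\le\frac{C}{1+\|\theta\|^2}\prod_{s=2}^{k-1}\frac{1+\Delta_s}{\Delta_s}.
$$
Each intermediate category is observed, and $\pi_{is}\le\min(1,\Delta_s\sup g)$. Thus $p_y\le C\prod_s\Delta_s/(1+\Delta_s)$, and
$$
e^{l^*(\theta)}\le\frac{C}{(1+\|\theta\|^2)^a}\prod_{s=2}^{k-1}\left(\frac{\Delta_s}{1+\Delta_s}\right)^{1-a}. \tag{14}
$$
The products are empty when $k=2$. The function $e^{l^*}$ is continuous on $\bar\Theta$ and is not identically zero. By (14), the set where it is at least a given positive number is compact. Hence, it attains a positive maximum on $\bar\Theta$.

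*Step 4: singular variance components.* Suppose that some $L_r$ has a zero on its diagonal, and take $b\ne0$ with $L_r^Tb=0$. The linear map $\dot L_r\mapsto\dot L_rL_r^T+L_r\dot L_r^T$ sends lower triangular matrices to symmetric matrices, and these two spaces have equal dimension. Every matrix $Q$ in its range has $b^TQb=0$, so the map is not onto. Hence, there is a nonzero direction $\dot\psi$ with $\dot LL^T+L\dot L^T=0$.

For any outcome $y'$, write $p_{y'}=E\,q(Lu)$. The function $q$ has bounded, continuous first and second derivatives. Gaussian integration by parts gives
$$
\dot p_{y'}=E\{\nabla q(Lu)^T\dot Lu\}=\tfrac12E\operatorname{tr}\{\nabla^2q(Lu)(\dot LL^T+L\dot L^T)\}=0 .
$$
Thus $|F|=0$ at such points, and the maximum cannot be attained there. $\square$

For binary responses, Theorem 6.1 places no restriction on the data, and so it applies to the ten concordant pairs in Example 1.1. For ordinal responses it allows separated data and empty end categories. An invertible linear transformation of $\beta$ multiplies $|F|$ by a constant. Hence, the set of maximizers is equivariant under changes of contrasts and rescaling of the fixed effects.

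## 7 Concluding remarks and further work

By Theorem 4.1, Jeffreys' prior gives a proper posterior in the usual latent variable models for categorical data, without any check on the observed responses. By Theorem 6.1, the same function also keeps the estimates of both fixed effects and variance components in model (1) away from the boundary.

Both results concern the exact information, which is a sum over all response patterns. With small independent clusters, it can be computed cluster by cluster using quadrature. With large clusters or crossed effects it has to be approximated, and nothing is claimed here about such approximations.

The definition of a threshold model requires finitely many outcomes and latent variables that enter semialgebraically. It does not cover Poisson responses, lognormal random coefficients with unknown variance, or unknown shape parameters of the latent densities. For Poisson responses, Jeffreys' prior is improper even without random effects, and the relevant question is which data make the posterior proper.

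Lastly, in the presence of random effects the maximizer of (9) need not coincide with the reduced-bias estimator of Firth (1993). Whether the bias-reducing equations of a mixed model always have a finite solution is not settled by the arguments above.
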